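\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\mtp}{{\rm MTP}_{2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Reflections and dependence in elliptical distributions]{Reflections and dependence in elliptical distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Gaussian density is multivariate totally positive of order two exactly when its partial correlations are nonnegative. Rossell and Zwiernik found the corresponding criterion for elliptical densities, and deduced that only Gaussian generators can meet it in every dimension. We give a short, self-contained proof. Written in terms of a reflection, each mixed derivative of the log-density can be minimized over an ellipsoid by the Cauchy--Schwarz inequality, and the criterion becomes a single inequality. The restriction on the dimension then comes from summing the entries of the inverse scale matrix. A reflection also yields the same authors' characterization of zero partial correlations, directly from the definition of an elliptical law.
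\end{abstract}

\maketitle

\section{Introduction}

Total positivity is a standard notion of positive dependence \citep{karlin1980}, and it has been studied for elliptical distributions since at least \cite{sampson1983}, who characterized it in the bivariate case. \citet[Proposition~1.2]{abdous2005} give a bivariate criterion in terms of the density generator. \cite{rossell2021} extended that criterion and its proof to every dimension, and showed that it leaves less and less room for non-Gaussian models as the dimension grows. Our aim is a simpler proof of their theorem. We start with the objects involved.

\begin{defn}\label{def:ell}
Let $\mu\in\R^d$ and let $\Sigma$ be positive definite. We call $X$ elliptical, and write $X\sim E(\mu,\Sigma)$, when $X-\mu$ has characteristic function $u\mapsto\psi(u^T\Sigma u)$ for some $\psi$. We call $Y$ transelliptical when $f(Y)=(f_1(Y_1),\ldots,f_d(Y_d))$ is elliptical for some strictly increasing $f_1,\ldots,f_d$.
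\end{defn}

\begin{defn}
A density $p$ on $\R^d$, or a vector with that density, is multivariate totally positive of order two ($\mtp$) when
$$
p(x)\,p(y)\;\leq\;p(x\wedge y)\,p(x\vee y)\qquad\mbox{for all }x,y\in\R^d,
$$
where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum.
\end{defn}

We always take $d\geq2$ and put $K=\Sigma^{-1}$. For $i\neq j$ the \emph{partial} correlation is $\rho_{ij}=-K_{ij}/\sqrt{K_{ii}K_{jj}}\in(-1,1)$, and $\rho_*=\min_{i\neq j}\rho_{ij}$. Subscripts in parentheses, as in $X_{(j)}$ and $X_{(ij)}$, mark deleted coordinates. An elliptical density is one of the form
\begin{equation}\label{eq:density}
p(x)\;=\;|\Sigma|^{-1/2}\,\varphi_d\big((x-\mu)^TK(x-\mu)\big).
\end{equation}
The function $\varphi_d$ is its generator, and we write $\phi=\log\varphi_d$. Our proof of the criterion passes through the following equivalent form (Theorem~\ref{th:main}).
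\begin{quote}
The density \eqref{eq:density} is $\mtp$ if and only if, for all $t>0$,
$$|t\phi''(t)|\;\leq\;-\rho_*\big(\phi'(t)+t\phi''(t)\big).$$
\end{quote}

The only earlier proof for general $d$ that we know of is that of \citet[Theorems~4.16 and~4.19]{rossell2021}. We keep its starting point, which is the classical test by mixed derivatives, and its use of equal partial correlations as the extremal example. Its three main steps are replaced.
\begin{enumerate}
\item Their proof optimizes a quadratic form over an ellipsoid, using a change of variables, Lagrange multipliers, a Schur complement and a classification of stationary points. In identity \eqref{eq:key} below, the quantity to be optimized is the inner product of two unit vectors, and its extreme values are $\pm1$.
\item To show that $\rho_*\geq0$ is necessary, they use the theorem that $\mtp$ vectors are conditionally increasing and the formula for elliptical conditional means. Here the sign is read off the displayed inequality, and no moments are needed.
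\item For the bound $\rho_*<1/(d-1)$ they cite a result on M-matrices from \cite{lauritzen2019}. Here it is the inequality $\bs1^TK\bs1>0$.
\end{enumerate}
The Cauchy--Schwarz inequality for one vector and the reflection of another is itself well known. It underlies the inequalities of Richard and Buzano; see \cite{fujii1993} for the latter. What we add is the observation that, together with its equality cases, it gives the $\mtp$ criterion.

The other principal result of \citet[Theorems~3.4 and~3.5]{rossell2021} describes what $\rho_{ij}=0$ means for elliptical and transelliptical vectors. The original argument is already brief, but it rests on the theorem that identifies the conditional laws of an elliptical vector. We include a proof that needs one reflection instead. The sign symmetry used there is standard, and its consequence for conditional means is classical; see \cite{kelker1970} and \cite{eaton1986}.

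Section~\ref{sec:review} sets up the reflections. Section~\ref{sec:graphs} treats zero partial correlations. Section~\ref{sec:TP}, which can be read without Section~\ref{sec:graphs}, contains the main proof, and Section~\ref{sec:examples} gives examples.

\section{Elliptical distributions and reflections}\label{sec:review}

Replacing each $X_i$ by $\sqrt{K_{ii}}\,(X_i-\mu_i)$ does not affect the partial correlations, the generator or any property studied below. In all proofs we therefore take $\mu=0$ and $K_{ii}=1$. Give $\R^d$ the inner product $\ip{x}{y}=x^TKy$, with norm $\|\cdot\|$. The standard basis then satisfies
$$
\|e_i\|=1,\qquad \ip{e_i}{e_j}=-\rho_{ij}\quad(i\neq j).
$$

For $w\neq0$, the reflection
\begin{equation}\label{eq:refl}
R_w\,y\;=\;y-2\,\frac{\ip{w}{y}}{\|w\|^2}\,w
\end{equation}
negates $w$ and fixes its orthogonal complement. It is thus an isometry, and it depends only on the line through $w$. For $w=e_j\mp e_i$ we have $2\ip{w}{e_j}=\|w\|^2$, so that
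\begin{equation}\label{eq:swap}
R_{e_j-e_i}\,e_j=e_i,\qquad R_{e_j+e_i}\,e_j=-e_i\qquad(i\neq j).
\end{equation}

\section{Zero partial correlations in (trans)elliptical distributions}\label{sec:graphs}

In this section only, $X$ has finite second moments and is not almost surely constant, as in \cite{rossell2021}. It need not have a density. Functions are Borel, conditional covariances are computed under regular conditional distributions, and equalities between them hold almost surely.

\begin{thm}\label{th:zero}
For $X\sim E(\mu,K^{-1})$ and $i\neq j$, the entry $K_{ij}$ vanishes if and only if $\cov(g(X_i),X_j\mid X_{(ij)})=0$ for all $g$ such that this covariance exists.
\end{thm}

\begin{proof}
The isometry $R=R_{e_j}$ satisfies $R^TKR=K$, that is, $R\Sigma R^T=\Sigma$. By Definition~\ref{def:ell}, $RX$ and $X$ have the same law. Now $R$ alters only the $j$-th coordinate, and it negates
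$$
\varepsilon_j\;:=\;\ip{e_j}{X}\;=\;X_j-\sum_{k\neq j}\rho_{jk}X_k .
$$
Hence
\begin{equation}\label{eq:sym}
(X_{(j)},\varepsilon_j)\quad\mbox{has the same law as}\quad(X_{(j)},-\varepsilon_j).
\end{equation}
So $\cov(g(X_i),\varepsilon_j\mid X_{(ij)})$, when it exists, equals its own negative and is zero. Given $X_{(ij)}$, the variable $X_j$ is $\varepsilon_j+\rho_{ij}X_i$ plus a constant. If $K_{ij}=0$ this proves that all the covariances vanish.

For the converse take $g(x)=x$, which gives
$$
\cov(X_i,X_j\mid X_{(ij)})\;=\;\rho_{ij}\var(X_i\mid X_{(ij)}).
$$
It suffices to show that this variance is not almost surely zero. If it were, $\varepsilon_i$ would be a function of $X_{(i)}$, and \eqref{eq:sym} for the index $i$ would force $\varepsilon_i=0$. But $\varepsilon_i$ has characteristic function $s\mapsto\psi(s^2)$, so we would have $\psi\equiv1$ and $X$ would be constant.
\end{proof}

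\begin{cor}
If $X=f(Y)\sim E(\mu,K^{-1})$ as in Definition~\ref{def:ell} and $i\neq j$, then $K_{ij}$ vanishes if and only if $\cov(f_i(Y_i),g(Y_j)\mid Y_{(ij)})=0$ for all $g$ such that this covariance exists.
\end{cor}

\begin{proof}
Since $f_k$ is strictly increasing, each of $X_k$ and $Y_k$ is a Borel function of the other. The claim is therefore Theorem~\ref{th:zero} with $i$ and $j$ exchanged.
\end{proof}

\section{Total positivity in elliptical distributions}\label{sec:TP}

\subsection{Mixed derivatives}

The following test is classical \citep{topkis1978,karlin1980}. We give the usual proof, allowing one exceptional point.

\begin{lem}\label{lem:mixed}
Let $F=\log p$ be finite and continuous on $\R^d$ and twice differentiable off the origin. Then $p$ is $\mtp$ if and only if $\partial_i\partial_jF(x)\geq0$ for all $x\neq0$ and $i\neq j$.
\end{lem}

\begin{proof}
If $p$ is $\mtp$ then, for $s,u>0$,
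$$
F(x+se_i+ue_j)-F(x+se_i)\;\geq\;F(x+ue_j)-F(x).
$$
Divide the difference of the two sides by $su$, let $u\to0$ and then let $s\to0$.

Conversely, given $x,y$, put $z=x\wedge y$, $a=x-z$ and $b=y-z$. The vectors $a,b$ are nonnegative with disjoint supports, and $x\vee y=z+a+b$. We may assume that neither is zero. The function $G(s,u)=F(z+sa+ub)$ then satisfies $\partial_u\partial_sG\geq0$ wherever $z+sa+ub\neq0$, which excludes at most one pair $(s,u)$. Thus the continuous function $G(s,1)-G(s,0)$ has a nonnegative derivative for all but at most one $s$. Comparing its values at $s=0$ and $s=1$ gives the $\mtp$ inequality.
\end{proof}

\subsection{Characterization of total positivity}

In this subsection $\phi$ is finite and continuous on $[0,\infty)$ and twice differentiable on $(0,\infty)$. This holds for every positive, twice differentiable elliptical density, because $\phi(t)$ and $\log p(\sqrt t\,e_1)$ differ by a constant. Put
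$$
\T=\{t>0:\phi'(t)<0\},\qquad \beta(t)=\frac{t\phi''(t)}{\phi'(t)}\quad\mbox{for }t\in\T.
$$
The set $\T$ is nonempty, since otherwise $p\geq p(0)>0$ on all of $\R^d$.

The equivalence of (i) and (iii) below contains Theorem~4.16 of \cite{rossell2021}, where $\rho_*\geq0$ is a hypothesis.

\begin{thm}\label{th:main}
For the density \eqref{eq:density} the following are equivalent.
\begin{enumerate}
\item[(i)] $p$ is $\mtp$.
\item[(ii)] $|t\phi''(t)|\leq-\rho_*\big(\phi'(t)+t\phi''(t)\big)$ for all $t>0$.
\item[(iii)] $\rho_*\geq0$; $\phi'(t)=\phi''(t)=0$ for all $t>0$ outside $\T$; and
\begin{equation}\label{eq:bounds}
-\frac{\rho_*}{1+\rho_*}\;\leq\;\beta(t)\;\leq\;\frac{\rho_*}{1-\rho_*}\qquad\mbox{for all }t\in\T.
\end{equation}
\end{enumerate}
When these hold, $\inf_\T\beta>-1/2$.
\end{thm}

\begin{proof}
Let $m(t)=-\phi'(t)-t\phi''(t)$. For $x\neq0$, $t=\|x\|^2$ and $i\neq j$, the chain rule gives
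$$
\tfrac12\,\partial_i\partial_j\log p(x)\;=\;-\rho_{ij}\,\phi'(t)+2\ip{x}{e_i}\ip{x}{e_j}\,\phi''(t).
$$
By \eqref{eq:refl}, $2\ip{x}{e_i}\ip{x}{e_j}=-t\rho_{ij}-t\ip{e_i}{R_xe_j}$. Therefore
\begin{equation}\label{eq:key}
\tfrac12\,\partial_i\partial_j\log p(x)\;=\;\rho_{ij}\,m(t)\;-\;t\phi''(t)\,\ip{e_i}{R_xe_j}.
\end{equation}
Both $e_i$ and $R_xe_j$ are unit vectors, so their inner product lies in $[-1,1]$. By \eqref{eq:swap} it takes both values $\pm1$ on every ellipsoid $\|x\|^2=t$. Lemma~\ref{lem:mixed} now shows that $p$ is $\mtp$ if and only if
\begin{equation}\label{eq:pairs}
|t\phi''(t)|\;\leq\;\rho_{ij}\,m(t)\qquad\mbox{for all }t>0\mbox{ and }i\neq j.
\end{equation}
In particular (i) implies (ii). What remains is to rearrange this inequality.

Assume (ii). Since $t\phi''=-\phi'-m$, it can be written as
\begin{equation}\label{eq:sandwich}
(1-\rho_*)\,m\;\leq\;-\phi'\;\leq\;(1+\rho_*)\,m .
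\end{equation}
As $|\rho_*|<1$, the functions $m$ and $-\phi'$ have the same sign and the same zeros. So $m>0$ on the nonempty set $\T$, and (ii) forces $\rho_*\geq0$. If $\rho_*=0$ then $\phi''\equiv0$ and $\T=(0,\infty)$. If $\rho_*>0$ then $m\geq0$, so outside $\T$ both $\phi'$ and $m$ vanish, and hence so does $\phi''$. On $\T$ we have $m=-\phi'\cdot(1+\beta)$, which turns \eqref{eq:sandwich} into $1/(1+\rho_*)\leq1+\beta\leq1/(1-\rho_*)$. This is \eqref{eq:bounds}, and (iii) follows.

Assume (iii). Then \eqref{eq:sandwich} and $m\geq0$ hold on $\T$ by the last computation, and outside $\T$ because all terms vanish. Hence $|t\phi''|\leq\rho_*m\leq\rho_{ij}m$, which is \eqref{eq:pairs} and gives (i). The final claim follows from \eqref{eq:bounds} and $\rho_*<1$.
\end{proof}

Letting $\Sigma$ vary gives Theorem~4.19 of \cite{rossell2021}. For $d=2$ we read $1/(d-2)$ as $+\infty$.

\begin{thm}\label{th:dim}
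Fix the generator $\varphi_d$. The density \eqref{eq:density} is $\mtp$ for some $\Sigma$ if and only if $\phi'(t)=\phi''(t)=0$ for all $t>0$ outside $\T$, and
\begin{equation}\label{eq:dim}
-\frac1d\;<\;\inf_\T\beta\;\leq\;\sup_\T\beta\;<\;\frac1{d-2}.
\end{equation}
\end{thm}

\begin{proof}
With $\bs1$ the vector of ones,
$$
0\;<\;\bs1^TK\bs1\;\leq\;d-d(d-1)\rho_*,
$$
so $\rho_*<1/(d-1)$. Every $\rho\in[0,1/(d-1))$ occurs as $\rho_*$: take $K=(1+\rho)I-\rho\bs1\bs1^T$, whose eigenvalues are $1+\rho$ and $1-(d-1)\rho$. As $\rho_*$ runs through this range, the closed intervals in \eqref{eq:bounds} increase, and their union is $(-1/d,1/(d-2))$. One of them contains $\beta(\T)$ exactly when \eqref{eq:dim} holds. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{cor}
Let $\varphi_d=c_d\,\varphi$ for a fixed function $\varphi$ and normalizing constants $c_d$. These generators admit an $\mtp$ density in every dimension $d\geq2$ if and only if they are Gaussian, that is, $\varphi(t)=e^{a-bt}$ with $b>0$.
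\end{cor}

\begin{proof}
Neither $\T$ nor $\beta$ depends on $d$. Letting $d\to\infty$ in \eqref{eq:dim} gives $\phi''=0$ on $\T$, and $\phi''=0$ outside $\T$ as well. So $\phi$ is affine, with negative slope because $\T\neq\emptyset$. For the converse take $\Sigma=I$.
\end{proof}

\begin{rem}\label{rem:statement}
Our statements differ from those of \cite{rossell2021} in two details. First, they also list $t=0$ in the conditions $\phi'\leq0$ and \eqref{eq:bounds}. When the one-sided derivatives at $0$ exist this adds nothing, because $\phi$ is nonincreasing and the value $\beta(0)=0$ satisfies the bounds. Second, their Theorem~4.19 is worded with strict inequalities at each $t\in\T$, while its proof works with the infimum and supremum as in \eqref{eq:dim}. The latter is the correct reading, since the pointwise condition is not sufficient (Example~\ref{ex:uniform}).
\end{rem}

\subsection{Regularity of the generator}

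The main proof is complete. We add two complements about its hypotheses. The first shows that nothing was lost by assuming that $\log\varphi_d$ is finite.

\begin{prop}
If a density \eqref{eq:density} with $\varphi_d:[0,\infty)\to[0,\infty)$ is $\mtp$, then $\varphi_d$ is everywhere positive.
\end{prop}

\begin{proof}
Let $\rho=\rho_{12}$ and choose $t>0$ with $\varphi_d(t)>0$. Whenever $a^2\leq t/(1-\rho^2)$ there is a real $b$ with $a^2+b^2-2\rho ab=t$. Then $p$ is positive at $ae_1+be_2$ and at $be_1+ae_2$. It is therefore positive at $a(e_1+e_2)$, which is their minimum or their maximum and has squared norm $2(1-\rho)a^2$. Thus $\varphi_d>0$ on $[0,2t/(1+\rho)]$. Since $2/(1+\rho)>1$, iteration covers $[0,\infty)$.
\end{proof}

The second is a form of the criterion that needs no derivatives.

\begin{prop}\label{prop:nonsmooth}
Suppose only that $\phi$ is finite and continuous on $[0,\infty)$. Then \eqref{eq:density} is $\mtp$ if and only if $s\mapsto\phi(s^{1+\rho_*})$ is concave and $s\mapsto\phi(s^{1-\rho_*})$ is convex on $(0,\infty)$.
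\end{prop}

\begin{proof}
Let $\phi$ first be twice differentiable on $(0,\infty)$. The second derivative of $\phi(s^a)$ is $as^{a-2}(-\phi'(t)-a\,m(t))$, where $t=s^a$. The two conditions are thus \eqref{eq:sandwich}, and Theorem~\ref{th:main} applies.

In general, let $\phi_n(t)=\int\phi(ut)\eta_n(u)\,{\rm d}u$, where $\eta_n$ is a smooth probability density supported in $[1,1+1/n]$. These functions are continuous on $[0,\infty)$, smooth on $(0,\infty)$, and converge to $\phi$ pointwise. By Jensen's inequality $\exp\phi_n(\|x\|^2)$ is integrable, so the first case applies to $\phi_n$ after adding a constant. Regarded as conditions on $\phi$, both the $\mtp$ inequality and the pair of convexity conditions are preserved by passing to $\phi(u\,\cdot)$, by averaging and by pointwise limits. Each therefore holds for $\phi$ if and only if it holds for every $\phi_n$.
\end{proof}

\section{Examples}\label{sec:examples}

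We first apply condition (ii) to two families considered by \cite{rossell2021}.

\begin{ex}
For the t-distribution with $k$ degrees of freedom, $\phi'(t)=-c/(k+t)$ with $c=(k+d)/2$. Condition (ii) becomes $t\leq\rho_*k$ for all $t>0$, so the density is never $\mtp$. For $\varphi_d(t)\propto\exp(-t^\alpha)$ with $\alpha>0$ it becomes $|\alpha-1|\leq\rho_*\alpha$. Some $\Sigma$ achieves this exactly when $|1-1/\alpha|<1/(d-1)$. The case $\alpha<1$ is covered although the density is then not twice differentiable at its center.
\end{ex}

The next example shows why \eqref{eq:dim} must involve an infimum and a supremum.

\begin{ex}\label{ex:uniform}
Let $\varphi_d(t)\propto\exp\big(-(1+t)^{1-1/d}\big)$. The density is smooth and positive, and all its moments are finite. Here $\phi'<0$ and
$$
\beta(t)\;=\;-\frac{t}{d(1+t)},
$$
so $-1/d<\beta(t)<1/(d-2)$ for every $t$. However, $\inf_\T\beta=-1/d$, and \eqref{eq:bounds} would require $\rho_*\geq1/(d-1)$. No $\Sigma$ makes this density $\mtp$.
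\end{ex}

\section{Discussion}

In the geometry defined by $K$, a partial correlation is minus the cosine of the angle between two coordinate axes. The reflection along $e_j$ explains what a right angle says about conditional covariances. The reflections along $e_j\pm e_i$ show that the $(i,j)$ mixed derivative of the log-density is extreme on the two bisectors of these axes. Total positivity is therefore decided on those lines, which is why the criterion has the same form in every dimension and involves $\Sigma$ only through $\rho_*$. The dimension enters through one fact: $d$ linearly independent unit vectors cannot have all their pairwise inner products at most $-1/(d-1)$.

We have not revisited the results of \cite{rossell2021} on conditionally increasing distributions, rank correlations or positive partial correlation graphs, and none of them is used above.

\end{document}
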